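\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathbb M}
\newcommand{\R}{\mathbb R}
\newcommand{\Oh}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ds}{\mathbf{ds}}
\newcommand{\DS}{\textsc{Dominating Set}}
\newcommand{\collapse}{$\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}$}

\title{Kernelization and Definability: a dichotomy for \textsc{Dominating Set}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every first-order formula $\ph(v,x_1,\dots,x_p)$ defines a domination problem: find a set $X$ of at most $k$ vertices such that each vertex $v$ satisfies $\ph(v,\bar x)$ for some $\bar x\in X^p$. We determine the hereditary graph classes, sparse or dense, on which all these problems have polynomial kernels. There is a single obstruction, the class of \emph{books}: $t$ disjoint $t$-vertex paths together with $t$ hubs, the $i$th hub being adjacent to the $i$th vertex of each path.

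If a class does not transduce all books, then every first-order domination problem has an annotated kernel with $\Oh(k^{1+\eps})$ vertices on it. The bound improves to $\Oh(k)$ on classes excluding a topological minor and on all their transductions. If a hereditary class does transduce all books, then some first-order domination problem has no polynomial kernel on it, unless \collapse. The kernel is based on one reduction rule, which also yields the known kernels for \textsc{$r$-Dominating Set} on bounded expansion and nowhere dense classes.
\end{abstract}

\section{Introduction}

\paragraph{Domination and kernelization.}
A \emph{kernel} for a parameterized problem is a polynomial-time algorithm that replaces an instance by an equivalent one whose size is bounded in terms of the parameter $k$. For \DS{} on planar graphs, a kernel of linear size was found by Alber, Fellows and Niedermeier~\cite{AFN}. Alon and Gutner~\cite{AG} then asked for a description of all graph classes on which this is possible. Protrusion techniques gave linear kernels up to classes excluding a topological minor~\cite{FLST2}. On smaller classes they also gave \emph{meta-kernelization} theorems, which treat a whole family of logically defined problems at once~\cite{BFLPST,FLST1}.

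Drange et al.~\cite{Drange} replaced topology by sparsity and obtained linear kernels for \textsc{$r$-Dominating Set} on all classes of bounded expansion. They conjectured that, among subgraph-closed classes, almost linear kernels for all $r$ exist exactly on the nowhere dense ones. Eickmeyer et al.~\cite{Eick} proved this, and the method was later applied to further covering and packing problems~\cite{AKK,ER}.

\paragraph{Beyond sparsity.}
Drange et al.\ observed that algorithms for \DS{} have repeatedly grown into general theorems about logically defined problems. For fixed-parameter tractability this development is now complete. Dreier, M\"ahlmann and Toru\'nczyk~\cite{DMT} proved that first-order model checking is fixed-parameter tractable on every monadically dependent class, and among hereditary classes this is the limit.

No such limit was known for kernelization, and the known results for dense graphs go both ways. \DS{} has polynomial kernels on powers of nowhere dense classes~\cite{DMMSV}, but it is unlikely to have one on graphs of bounded twin-width~\cite{BKRTW}. We find the limit for first-order definable domination problems. This answers the question of Alon and Gutner, up to a factor $k^{\eps}$, in the form that is invariant under first-order definitions.

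\paragraph{Kernelization results.}
A \emph{colored graph} is a graph with a fixed number of unary predicates. Let $\ph(v,x_1,\dots,x_p)$ be a first-order formula on colored graphs. A tuple $\bar x$ with $G\models\ph(v,\bar x)$ is a \emph{witness} for $v$. A set $X\subseteq V(G)$ is a \emph{solution} if every vertex has a witness in $X^p$. We write $\ds_\ph(G)$ for the minimum size of a solution, or $\infty$ if there is none. The problem $\ph$-\DS{} asks whether $\ds_\ph(G)\le k$.

For example, we may require that each vertex is within distance $r$ of $X$, or at distance exactly $r$ from some vertex of $X$, or has $p$ neighbors in $X$, or is close to a triangle of $G[X]$. Colors can mark the vertices that need to be dominated and those that may be selected.

The \emph{book} $B_t$ has \emph{hubs} $h_i$ and \emph{cells} $u_{j,i}$, for $i,j\in[t]$. Its edges are $h_iu_{j,i}$ and, for $i<t$, $u_{j,i}u_{j,i+1}$. The cell $u_{j,i}$ lies on \emph{page} $j$ and in \emph{column} $i$. A class is \emph{bookless} if it does not transduce the class of all books; that is, no fixed formula defines every book inside colored graphs from the class.

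\begin{theorem}\label{thm:main}
Let $\C$ be a bookless class, let $\ph(v,\bar x)$ be a formula, and let $\eps>0$. There are a formula $\ph'$ and a polynomial-time algorithm that, given a colored graph $G$ from $\C$ and an integer $k$, either correctly reports that $\ds_\ph(G)>k$, or outputs an induced subgraph $G'$ of $G$, with additional colors, such that
\[
|V(G')|=\Oh(k^{1+\eps})\qquad\text{and}\qquad \ds_{\ph'}(G')=\ds_\ph(G).
\]
If $p=1$, the algorithm can instead output an equivalent instance of ordinary \DS{} with $\Oh(k^{1+\eps})$ vertices. If $\C$ is moreover transduced from a class of bounded expansion, both bounds become $\Oh(k)$.
\end{theorem}

As in the kernels for \textsc{$r$-Dominating Set} in~\cite{Drange,Eick}, the output is either annotated or lies outside the class. We use the word kernel in this sense. Bookless classes are closed under transductions, and they include the following.

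\begin{proposition}[$\star$]\label{prop:examples}
Every class that excludes a topological minor is bookless, and so is every class of bounded clique-width.
\end{proposition}

\begin{corollary}
Every first-order domination problem has a kernel with $\Oh(k)$ vertices on every class transduced from a class that excludes a topological minor.
\end{corollary}

The algorithm is not given the sparse graph from which its input was transduced. Unlike in~\cite{BFLPST,FLST1}, the problem is not required to be bidimensional or to have finite integer index.

\paragraph{Lower bounds.}
The assumption of Theorem~\ref{thm:main} cannot be weakened. A \emph{polynomial compression} is a kernel of polynomial size whose output may be an instance of any language.

\begin{theorem}\label{thm:lower}
Let $\C$ be a hereditary class that is not bookless. Unless \collapse,
\begin{enumerate}[(a)]
\item there is a formula $\ph(v,x)$ such that $\ph$-\DS{} has no polynomial compression on colored graphs from $\C$, and
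\item \DS{} has no polynomial compression on some class transduced from $\C$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:dichotomy}
Assume $\mathrm{NP}\not\subseteq\mathrm{coNP}/\mathrm{poly}$. For a hereditary class $\C$, the following are equivalent.
\begin{enumerate}[(1)]
\item $\C$ is bookless.
\item Every first-order domination problem has a polynomial compression on $\C$.
\item Every such problem has a kernel with $\Oh(k^{1+\eps})$ vertices on $\C$, for every $\eps>0$.
\item \DS{} has a polynomial compression on every class transduced from $\C$.
\item \DS{} has a kernel with $\Oh(k^{1+\eps})$ vertices on every such class, for every $\eps>0$.
\end{enumerate}
\end{corollary}

Books have bounded expansion. Hence the kernels of~\cite{Drange,Eick} do not extend to all first-order domination problems, and sparsity alone does not account for them. The missing ingredient is a property of the distance formula. Following~\cite{FPST}, a \emph{semi-ladder} of length $m$ for $\ph(v,x)$ consists of vertices $v_1,\dots,v_m,x_1,\dots,x_m$ such that $\ph(v_i,x_j)$ holds for $i<j$ and fails for $i=j$.

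\begin{proposition}\label{prop:ladder}
The conclusion of Theorem~\ref{thm:main} also holds, with the same algorithm, if $\C$ is monadically dependent, $p=1$, and semi-ladders for $\ph$ have bounded length in colored graphs from $\C$.
\end{proposition}

The formula $\mathrm{dist}(v,x)\le r$ has this property on nowhere dense classes~\cite{FPST}, so the algorithm also gives the kernel bounds of~\cite{Drange,Eick}.

\paragraph{Our techniques.}
From~\cite{Drange} we take the plan of classifying vertices by their relation to an approximate solution $U$, and of discarding a vertex from a large class by an exchange argument. That paper first discards vertices to be dominated. For general $\ph$ this is impossible: if $\ph(v,x)$ is $v\ne x$, then dropping any one constraint lowers the optimum. We therefore start with the candidates for the solution. Among many candidates of the same type over $U$, we find an indiscernible sequence and discard its middle vertex. Indiscernible sequences were used for polynomial kernels in~\cite{DMMSV,KRS}.

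To prove that the rule is safe, we pass to an infinite limit of counterexamples. We try to remove the middle vertex from an optimal solution $X$ by shifting it along the sequence. If the shift fails, then another vertex of $X$ is tied to the sequence. We extend that vertex to a parallel sequence and try to shift both. If this never succeeds, we obtain an arbitrarily large connected family of parallel sequences. By optimality, only boundedly many vertices of $X$ share a type over $U$, so many of these sequences can be told apart by one formula. They become the columns of a book.

The main external tool is the description of indiscernible sequences in monadically dependent theories by Braunfeld and Laskowski~\cite{BL1}. The size bound rests on almost linear neighborhood complexity~\cite{DMMPT,DuMT}.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} collects facts about types and indiscernible sequences. Section~\ref{sec:kernel} proves Theorem~\ref{thm:main} and Proposition~\ref{prop:ladder}, and Section~\ref{sec:hard} proves Theorem~\ref{thm:lower}. Open problems are listed in Section~\ref{sec:concl}. Statements marked $\star$ follow by known methods and are proved in the appendix.

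\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

All formulas are first-order, and $[n]=\{1,\dots,n\}$. A formula $\psi(x,y)$ \emph{defines} a graph $H$ in a colored graph $G$ if $V(H)\subseteq V(G)$ and distinct $x,y\in V(H)$ are adjacent in $H$ exactly when $G\models\psi(x,y)$. A class $\C$ \emph{transduces} a class $\mathcal D$ if one formula defines each member of $\mathcal D$, up to isomorphism, in some colored graph from $\C$. This relation is transitive. A class is \emph{monadically dependent} if it does not transduce the class of all graphs. In particular, bookless classes are monadically dependent.

Let $\Delta$ be a set of formulas $\delta(y,\bar u)$. Two vertices have the same \emph{$\Delta$-type over} a set $W$ if they satisfy the same formulas $\delta(y,\bar w)$, where $\delta\in\Delta$ and $\bar w$ is a tuple from $W$. When $\Delta$ consists of all formulas, we omit it. A finite sequence of vertices is \emph{$\Delta$-indiscernible} if each formula of $\Delta$ has the same truth value on all increasing subsequences of the appropriate length.

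\subsection{The number of types}

\begin{lemma}[$\star$]\label{lem:types}
Let $\C$ be monadically dependent, let $\Delta$ be finite, and let $\eps>0$. In a colored graph from $\C$, the vertices have $\Oh(|W|^{1+\eps})$ different $\Delta$-types over any nonempty set $W$. If $\C$ is transduced from a class of bounded expansion, they have $\Oh(|W|)$ different $\Delta$-types.
\end{lemma}

The next lemma lets us evaluate a formula inside a small induced subgraph.

\begin{lemma}[$\star$]\label{lem:closure}
For every formula $\psi(\bar y)$ there are a formula $\psi^*(\bar y)$, an integer $q$ and a finite set $\Delta$ with the following property. Given a colored graph $G$ and a nonempty set $W_0\subseteq V(G)$, one can compute in polynomial time sets $W_0\subseteq W_1\subseteq\dots\subseteq W_q$ such that:
\begin{enumerate}[(a)]
\item for tuples $\bar w$ from $W_0$, we have $G\models\psi(\bar w)$ if and only if $(G[W_q],W_0,\dots,W_q)\models\psi^*(\bar w)$;
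\item $|W_{i+1}\setminus W_i|$ is bounded both by a polynomial in $|W_i|$ and by the number of $\Delta$-types over $W_i$.
\end{enumerate}
\end{lemma}

\subsection{Indiscernible sequences}

Fix a monadically dependent class $\C$. A \emph{limit} is an infinite colored graph $\M$ satisfying every sentence that is true in all colored graphs from $\C$. Thus each sentence true in $\M$ is true in some colored graph from $\C$. The theory of a limit is monadically NIP in the model-theoretic sense; see~\cite[Proposition~4.9]{BL2} and the discussion in~\cite[Section~2]{DuMT}. We always take $\M$ to be a monster model: it and its reducts are saturated and strongly homogeneous with respect to \emph{small} sets, which include all sets of size continuum. See~\cite{Simon} for background.

A \emph{sequence} in $\M$ is a family $P=(P_i)_{i\in\R}$ of tuples of the same finite length. We call the tuples \emph{pages}. Fixing a position in the tuples gives a sequence of vertices $z=(z_i)_{i\in\R}$, called a \emph{coordinate}. The sequence is \emph{indiscernible over} a set $S$ if the type of $(P_{i_1},\dots,P_{i_n})$ over $S$ depends only on the order type of $(i_1,\dots,i_n)$; by default, $S=\emptyset$. Two sequences are \emph{mutually indiscernible} if each is indiscernible over the vertices of the other. We use three standard facts.
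\begin{itemize}
\item If $P$ is indiscernible over a small set $S$, then every order automorphism of $\R$ is induced on $P$ by an automorphism of $\M$ fixing $S$ pointwise.
\item From any infinite ordered family of tuples one can \emph{extract} a sequence indiscernible over a given small set $S$. It satisfies each formula over $S$ that held for all increasing subsequences of the family.
\item If $y,z$ are coordinates of an indiscernible sequence and $y_j=z_i$ for some $j\ne i$, then $z$ is constant.
\end{itemize}

A vertex $c$ \emph{disturbs} an indiscernible sequence if the sequence is not indiscernible over $c$. For a set $\Theta$ of formulas, $c$ \emph{$\Theta$-disturbs} a coordinate $z$ if, for some $\theta\in\Theta$, the value of $\theta(c,z_{i_1},\dots,z_{i_q})$ is not the same for all $i_1<\dots<i_q$.

\begin{theorem}[{Braunfeld and Laskowski~\cite[Theorem~1.1, corrected version]{BL1}}]\label{thm:BL}
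Every limit has the following properties.
\begin{enumerate}
\item[(D)] \emph{(dp-minimality)} No vertex disturbs both of two mutually indiscernible sequences.
\item[(T)] \emph{(Endless indiscernible triviality)} If no vertex of a set $S$ disturbs an indiscernible sequence, then the sequence is indiscernible over $S$.
\end{enumerate}
\end{theorem}

We first show that any vertex can be placed on a new coordinate. Statements of this kind are known (see~\cite{BL3}); we prove the version that we need.

\begin{lemma}[Widening]\label{lem:widen}
Let $P$ be indiscernible over a small set $S$, and let $c$ be a vertex. There is $j\in\R$ such that:
\begin{enumerate}[(a)]
\item the type of $(c,P_{i_1},\dots,P_{i_n})$ over $S$ depends only on the order type of $(j,i_1,\dots,i_n)$;
\item there are vertices $c_i$ with $c_j=c$ such that $(P_ic_i)_{i\in\R}$ is indiscernible over $S$.
\end{enumerate}
\end{lemma}
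\begin{proof}
Call a bounded open interval \emph{bad} if $c$ disturbs the restriction of $P$ to it. Restrictions to disjoint intervals are mutually indiscernible, so by (D) any two bad intervals intersect. Hence some $j$ lies in the closure of every bad interval.

The vertex $c$ does not disturb $(P_i)_{i<j}$. Otherwise finitely many indices would show this, and they would lie in a bad interval whose closure misses $j$. Nor is $(P_i)_{i<j}$ disturbed by a vertex of $S$ or of a page $P_i$ with $i\ge j$. By (T), it is indiscernible over all these vertices and $c$ together. The symmetric statement holds for $(P_i)_{i>j}$, and (a) follows.

For $s\in\R$, let $c^s$ be the image of $c$ under an automorphism that fixes $S$ and translates the indices of $P$ by $s-j$. The type of $(c^s,P_{i_1},\dots,P_{i_n})$ over $S$ is the one that (a) assigns to the order type of $(s,i_1,\dots,i_n)$. Extract from $(P_sc^s)_{s}$ a sequence $(P'_sc'_s)_s$ indiscernible over $S$. Then $(c'_j,P')$ and $(c,P)$ have the same type over $S$. An automorphism over $S$ mapping the former to the latter gives (b).
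\end{proof}

\begin{lemma}\label{lem:mutual}
Let $(P_iQ_i)_{i\in\R}$ be indiscernible. If no vertex of $P$ disturbs $Q$, then $P$ and $Q$ are mutually indiscernible.
\end{lemma}
\begin{proof}
By (T), $Q$ is indiscernible over $P$. So a vertex $c$ of $Q$ has the same type over $P$ as a vertex of $Q_s$, for every $s$. As $(P_i)_{i<s}$ is indiscernible over $Q_s$ and $s$ is arbitrary, $c$ does not disturb $P$. Apply (T) again.
\end{proof}

From now on, $U$ is one of the colors of $\M$. The set $U$ need not be small. However, having the same type over $U$ is expressed by the formulas $\forall\bar u\in U\,(\delta(y,\bar u)\leftrightarrow\delta(y',\bar u))$, so it is preserved by extraction and compactness.

\begin{lemma}\label{lem:coord}
Let $P$ be an indiscernible sequence.
\begin{enumerate}[(a)]
\item If, in each coordinate, all members have the same type over $U$, then $P$ is indiscernible over $U$.
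\item A vertex that disturbs no coordinate of $P$ does not disturb $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $c$ be a vertex of $U$ in case (a), and the given vertex in case (b). Widen $P$ by a coordinate $Q=(c_i)$ containing $c$.

In both cases, all members of a coordinate $z$ of $P$ have the same type over $Q$. In (a), this is because all $c_i$ lie in $U$. In (b), no $c_i$ disturbs $z$, since $c$ does not, so $z$ is indiscernible over $Q$ by (T).

As $(c_i)_{i<s}$ is indiscernible over $z_s$ for every $s$, it follows that no member of $z$ disturbs $Q$. By Lemma~\ref{lem:mutual}, $c$ does not disturb $P$. This proves (b), and (a) follows by (T).
\end{proof}

\begin{lemma}[Shifting]\label{lem:shift}
For every formula $\ph$ there is a finite set $\Theta$ with the following property. Let $P$ be indiscernible, and suppose that no entry of a tuple $\bar c$ $\Theta$-disturbs a coordinate of $P$. Evaluate $\ph$ on arguments taken from $\bar c$ and from $P$. The truth value does not change when the indices of all arguments taken from $P$ are translated by the same amount.
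\end{lemma}
\begin{proof}
We may assume that the length of $\bar c$ and the number of coordinates equal the arity of $\ph$. A violation has one of finitely many patterns. The pattern records the source of each argument and the joint order type of the old and the new indices. If no finite $\Theta$ works, then one pattern occurs for every finite $\Theta$. By saturation there are $P$ and $\bar c$ such that no entry of $\bar c$ disturbs a coordinate of $P$, while $P$ is indiscernible but not indiscernible over $\bar c$. This contradicts Lemma~\ref{lem:coord}(b) and (T).
\end{proof}

The last lemma of this section replaces the bound on projections used for sparse graphs in~\cite{Drange}.

\begin{lemma}\label{lem:few}
Let $z$ be a sequence of vertices that is indiscernible over $U$, and let $\Theta,\Delta$ be finite. The vertices that $\Theta$-disturb $z$ have only finitely many $\Delta$-types over $U$.
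\end{lemma}
\begin{proof}
Suppose not. We may assume that $\Theta=\{\theta\}$ and $\Delta=\{\delta\}$. Start with infinitely many $\Theta$-disturbing vertices of distinct $\Delta$-types. Repeatedly choose a tuple $\bar u^m$ from $U$ that splits the current set, take $y^m$ from one part, and continue with the other part, chosen to be infinite. This gives
\begin{equation}\label{eq:split}
\delta(y^m,\bar u^m)\leftrightarrow\neg\delta(y^n,\bar u^m)\qquad\text{for all }m<n.
\end{equation}
For each $m$ there are two increasing index tuples on which $\theta(y^m,\cdot)$ takes different values. Passing to a subsequence, assume that their joint order type does not depend on $m$. Since $z$ is indiscernible over all the $\bar u^n$, we can move each $y^m$ by an automorphism fixing them, so that the two index tuples are the same for every $m$. This preserves~\eqref{eq:split}.

Now extract a sequence $(y^s\bar u^s)_{s\in\R}$ indiscernible over $z$. The tuples $\bar u^s$ still lie in $U$, so $z$ and $(\bar u^s)_s$ are mutually indiscernible. The vertex $y^0$ disturbs $z$. It also disturbs $(\bar u^s)_s$, because
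\[
\delta(y^0,\bar u^0)\iff\delta(y^{-1},\bar u^{-1})\iff\neg\delta(y^0,\bar u^{-1}).
\]
This contradicts (D).
\end{proof}

\section{A kernel for bookless classes}\label{sec:kernel}

Fix a monadically dependent class $\C$ and a formula $\ph(v,x_1,\dots,x_p)$. The limits in this section carry a solution $X$ as an extra color. We write $L^+$ for the full signature and $L$ for the signature without $X$. Types, indiscernibility and disturbance refer to $L$ unless we say otherwise. The results of Section~\ref{sec:prelim} apply to both signatures.

\subsection{Locally optimal solutions}

A solution is \emph{$b$-locally optimal} if no solution can be obtained from it by removing at most $b$ vertices and adding fewer vertices than were removed. The following lemma is used twice: to compute an approximate solution, and to distinguish the columns of a book.

\begin{lemma}\label{lem:local}
There are an integer $b$ and a finite set $\Delta$ such that the following holds. Let $G$ be a colored graph from $\C$, let $U$ be a solution, and let $X$ be a $b$-locally optimal solution. Then in $(G,U)$, at most $b$ vertices of $X$ have any given $\Delta$-type over $U$.
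\end{lemma}
\begin{proof}
Suppose that this fails for all $b$ and $\Delta$. By compactness there is a limit with solutions $U$ and $X$ such that no finite subset of $X$ can be replaced by fewer vertices, and infinitely many vertices of $X$ have the same type over $U$. Extract from these vertices an $L^+$-indiscernible sequence $w$. Its members are distinct vertices of $X$. By Lemma~\ref{lem:coord}(a), it is $L$-indiscernible over $U$.

Call a vertex $v$ \emph{private} to $w_i$ if every witness for $v$ in $X^p$ contains $w_i$.

\begin{claim}\label{cl:private}
Every vertex $v$ private to $w_0$ disturbs $w$.
\end{claim}
\begin{proof}
Let $\bar x\in X^p$ be a witness for $v$. Applying Lemma~\ref{lem:widen} in $L^+$, add to $w$ a coordinate containing $v$, and one containing each entry of $\bar x$. In each new coordinate, either all members disturb $w$ or none does. Let $P$ consist of the coordinates of the first kind, and $Q$ of those of the second. Suppose that $v$ lies in $Q$.

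By Lemma~\ref{lem:mutual}, $w$ and $Q$ are mutually indiscernible. Each vertex of $P$ disturbs $w$, so by (D) it does not disturb $Q$. By Lemma~\ref{lem:mutual} again, $P$ is indiscernible over $Q$.

Translate the entries of $\bar x$ that lie in $P$ by a common amount, so that none of them gets index $0$. The result is again a witness for $v$, and it lies in $X^p$ by $L^+$-indiscernibility. The translated entries differ from $w_0$, since $w$ is not constant. The entries in $Q$ differ from $w_0$, since $w_0$ disturbs $w$. So $v$ is not private to $w_0$, a contradiction.
\end{proof}

The set of vertices private to $w_0$ is definable. By Claim~\ref{cl:private} and saturation, there is a finite set $\Theta$ such that all of them $\Theta$-disturb $w$. By $L^+$-indiscernibility, the same $\Theta$ works for every $w_i$. Lemma~\ref{lem:few} now shows that the vertices private to members of $w$ have finitely many $\{\ph\}$-types over $U$ in total. As $U$ is a solution, a finite set $F\subseteq U$ contains witnesses for all of them.

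Take $J\subseteq\R$ with $|J|=|F|+1$, and write $w_J=\{w_i: i\in J\}$. We show that $(X\setminus w_J)\cup F$ is a solution, which is a contradiction. Private vertices have witnesses in $F$. Let $v$ be any other vertex, and let $j$ be given by Lemma~\ref{lem:widen}(a), applied in $L^+$ to $w$ and $v$. Some witness for $v$ in $X^p$ avoids $w_j$. Being finite, it avoids $w_{J'}$ for some set $J'$ that has the same order type as $J$ relative to $j$. The existence of a witness in $X^p$ avoiding a given tuple is expressed by an $L^+$-formula. Hence $v$ also has a witness in $X^p$ avoiding $w_J$.
\end{proof}

\subsection{Finding an irrelevant dominator}\label{sec:irrelevant}

The algorithm maintains a set $A$ of candidates that contains a minimum solution. The following lemma is its reduction rule.

\begin{lemma}\label{lem:rule}
Suppose that $\C$ is bookless. There are an integer $n$ and a finite set $\Gamma$ such that the following holds. Let $G$ be a colored graph from $\C$, let $U$ be a solution, and let $A\subseteq V(G)$ contain a minimum solution. Let $a_{-n},\dots,a_n$ be distinct vertices of $A$ which, in $(G,U,A)$, are $\Gamma$-indiscernible and have the same $\Gamma$-type over $U$. Then $A\setminus\{a_0\}$ contains a minimum solution.
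\end{lemma}

The rest of this subsection proves Lemma~\ref{lem:rule}. Suppose that there is a counterexample for all $n$ and $\Gamma$. In each of them choose a minimum solution $X\subseteq A$; it must contain $a_0$. Let $b$ and $\Delta$ be given by Lemma~\ref{lem:local}. By compactness we obtain a limit $\M$ with colors $U,A,X$, and an indiscernible sequence $a=(a_i)_{i\in\R}$ of distinct vertices of $A$ that all have the same type over $U$, such that:
\begin{enumerate}[(i)]
\item $X$ is a solution, $a_0\in X\subseteq A$, and at most $b$ vertices of $X$ have any given $\Delta$-type over $U$;
\item if $Z\subseteq X$ is finite, $a_0\in Z$, $Z'\subseteq A\setminus\{a_0\}$ and $|Z'|\le|Z|$, then $(X\setminus Z)\cup Z'$ is not a solution.
\end{enumerate}
We will show that $\C$ transduces all books.

\subsubsection{Growing a family of parallel sequences}

Let $\Theta$ be given for $\ph$ by Lemma~\ref{lem:shift}. Call a sequence \emph{good} if it is indiscernible over $U$ and has no constant coordinate. The pages of a good sequence are pairwise disjoint. By Lemma~\ref{lem:coord}(a), the sequence $a$ is good. Two coordinates are \emph{linked} if the members of one of them $\Theta$-disturb the other.

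\begin{claim}\label{cl:add}
If a vertex $c$ $\Theta$-disturbs a coordinate $z$ of a good sequence, then we can add a coordinate that contains $c$ and is linked to $z$, keeping the sequence good.
\end{claim}
\begin{proof}
Apply Lemma~\ref{lem:few} to each single formula. This gives a countable set $S\subseteq U$ such that any two vertices that $\Theta$-disturb $z$ and have the same type over $S$ also have the same type over $U$. Widen the sequence over $S$ by a coordinate $(c_i)$ containing $c$. All the $c_i$ $\Theta$-disturb $z$ and have the same type over $S$, hence over $U$. By Lemma~\ref{lem:coord}(a), the widened sequence is indiscernible over $U$. The new coordinate is not constant, since the vertex of a constant coordinate disturbs no other coordinate.
\end{proof}

\begin{claim}\label{cl:grow}
For every $m$ there is a good sequence with designated \emph{main} coordinates $x^0=a,x^1,\dots,x^m$, and there are indices $i_0=0,i_1,\dots,i_m$, such that:
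\begin{itemize}
\item the vertices $x^s_{i_s}$ are distinct members of $X$, and
\item each $x^s$ with $s\ge1$ is joined to an earlier main coordinate by at most two links.
\end{itemize}
\end{claim}
\begin{proof}
For $m=0$, take $a$. Given such a sequence for $m$, choose $d\in\R$ with $i_s+d\ne0$ for all $s$, and put
\[
Z=\{x^s_{i_s}:0\le s\le m\},\qquad Z'=\{x^s_{i_s+d}:0\le s\le m\}.
\]
Since $A$ is a color of $L$ and the pages are disjoint, we have $Z'\subseteq A\setminus\{a_0\}$. By (ii), some vertex $v$ has no witness in $(X\setminus Z)\cup Z'$.

We define a vertex $v^-$ and a set $K$ of coordinates. If $v$ $\Theta$-disturbs a main coordinate, use Claim~\ref{cl:add} to add a coordinate $(v_i)$ with $v=v_j$. Then let $v^-=v_{j-d}$, and let $K$ consist of the main coordinates and $(v_i)$. Otherwise, let $v^-=v$, and let $K$ consist of the main coordinates.

Take a witness $\bar w\in X^p$ for $v^-$. Suppose that no entry of $\bar w$ outside $Z$ $\Theta$-disturbs a coordinate in $K$. Apply Lemma~\ref{lem:shift} to the sequence formed by $K$. We translate by $d$ the entries of $\bar w$ that lie in $Z$ and, in the first case, also $v^-$; all other arguments stay fixed. This gives a witness for $v$ in $(X\setminus Z)\cup Z'$, which is impossible.

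So some vertex of $X\setminus Z$ $\Theta$-disturbs a coordinate in $K$. Claim~\ref{cl:add} places it on a new main coordinate $x^{m+1}$, at most two links away from an earlier one.
\end{proof}

\begin{claim}\label{cl:columns}
For every $t$ there is a good sequence that has coordinates $y^1,\dots,y^t$ with pairwise different $\Delta$-types over $U$, such that $y^i$ and $y^{i+1}$ are joined by at most $8b$ links for each $i<t$.
\end{claim}
\begin{proof}
Join each main coordinate in Claim~\ref{cl:grow} to the earlier one provided there. This gives a tree on $m+1$ nodes. For large $m$, the tree has a path on $bt$ nodes or a node with $bt$ children. Either way, we get a list of $bt$ main coordinates in which consecutive ones are joined by at most four links.

Cut the list into $t$ consecutive blocks of length $b$. By (i), each $\Delta$-type occurs at most $b$ times in the list, so any $s$ blocks contain at least $s$ different types. By Hall's theorem we can choose one coordinate $y^i$ from each block so that all their types differ. Consecutive choices are fewer than $2b$ places apart in the list.
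\end{proof}

\subsubsection{Defining a book}

Fix $t$ and a sequence $P$ as in Claim~\ref{cl:columns}. Let $q$ bound the arities of the formulas in $\Theta$. We use finitely many pages with integer indices:
\begin{itemize}
\item the \emph{middle} pages $P_1,\dots,P_{2t}$, colored by their index modulo $3$;
\item the pages $P_{-1},P_0,P_{2t+1},P_{2t+2}$, each with its own color;
\item $q$ further \emph{outer} pages on each side, all with one more color.
\end{itemize}
Below, \emph{definable} means definable using these colors by a formula that does not depend on $t$.

\begin{claim}\label{cl:samepage}
There is a definable symmetric relation $\approx$ on the vertices of middle pages such that related vertices lie on the same page, and $y_j\approx z_j$ whenever $y,z$ are linked coordinates and $j\in[2t]$.
\end{claim}
\begin{proof}
A \emph{test} is a binary formula $\alpha$ obtained from some $\theta\in\Theta$ by keeping the first variable and one more variable, and substituting vertices of outer pages for the others. For coordinates $y,z$ and indices $-1\le j,i\le 2t+2$, the value of $\alpha(y_j,z_i)$ depends only on whether $j<i$, $j=i$ or $j>i$.

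If the members of $y$ $\Theta$-disturb $z$, then for some test these three values are not all equal. Indeed, for some $\theta$ the value of $\theta(y_j,z_{i_1},z_{i_2},\dots)$ changes as $j$ moves through $i_1<i_2<\cdots$, so it changes when $j$ reaches or leaves some $i_\ell$. Put the earlier and the later members of $z$ on the left and right outer pages, respectively.

Fix a test $\alpha$. For vertices $e=y_j$ and $f=z_i$ of middle pages, put $\alpha^<(e,f)=\alpha(y_0,z_1)$ and $\alpha^>(e,f)=\alpha(y_1,z_0)$. Both are definable. Namely, take any $e'$ in $P_0$ such that $\alpha(e',\cdot)$ and $\alpha(e,\cdot)$ agree on $P_{2t+2}$; the vertex $y_0$ is one such choice. Then
\[
\alpha(e',f)=\alpha(e',z_{2t+2})=\alpha(e,z_{2t+2})=\alpha^<(e,f).
\]
The value $\alpha^>$ is defined symmetrically, using $P_{2t+1}$ and $P_{-1}$.

Call the pair $(e,f)$ \emph{skew} if $\alpha^<(e,f)\ne\alpha^>(e,f)$. For a skew pair on different pages, the value $\alpha(e,f)$ tells which page comes first. Hence the following relation is definable: $e\prec f$ if $e$ and $f$ have different colors modulo $3$, one of $(e,f)$ and $(f,e)$ is skew, and $e$ lies on an earlier page than $f$. Write $e\sim_\alpha f$ if one of the following holds:
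\begin{itemize}
\item $(e,f)$ is not skew and $\alpha(e,f)\ne\alpha^<(e,f)$;
\item $(e,f)$ is skew, $e$ and $f$ have the same color modulo $3$, and no $\prec$-chain of three steps leads from one of them to the other.
\end{itemize}

We check that $y_j\sim_\alpha z_i$ implies $j=i$. In the first case this is immediate. In the second case, $j<i$ would give $j+3\le i$, and hence $y_j\prec z_{j+1}\prec y_{j+2}\prec z_i$; the case $i<j$ is symmetric. Conversely, if the three values of $\alpha$ on $y,z$ are not all equal, then $y_j\sim_\alpha z_j$.

Let $e\approx f$ mean that $e\sim_\alpha f$ or $f\sim_\alpha e$ for some test $\alpha$. This is definable, since $\Theta$ is finite and we can quantify over the parameters of the test.
\end{proof}

Call two vertices \emph{close} if they are joined by a $\approx$-walk of length at most $8b$. Close vertices lie on the same page, and $y^i_j$ is close to $y^{i+1}_j$. Moreover, $y^i_j$ and $y^{i'}_{j'}$ have the same $\Delta$-type over $U$ exactly when $i=i'$. So among the vertices $y^i_j$, lying in the same column $i$ is definable.

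We now use four more colors. The first marks the cells $y^i_j$ with $j\le t$, and the second marks the hubs $y^i_{2t}$. For each $i<t$, mark $y^i_{t+i}$ as \emph{left} and $y^{i+1}_{t+i}$ as \emph{right}. Join each hub to the cells of its column. Join two cells if they are close and their two columns contain, respectively, a left and a right vertex that are close to each other. The last condition says that the columns are consecutive. The resulting graph is $B_t$, and the defining formula does not depend on $t$.

All the new colors are finite sets, so the existence of such a coloring is expressed by a sentence. This sentence is true in $\M$, and hence in some colored graph from $\C$. As $t$ was arbitrary, $\C$ transduces all books. This contradiction proves Lemma~\ref{lem:rule}.\qed

\subsection{Reducing dominators and dominatees}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm uses finitely many fixed finite sets of formulas. By Lemma~\ref{lem:types}, for each of them the number of types over at most $m$ vertices is bounded by a function $\nu(m)=\Oh(m^{1+\eps'})$, where $\eps'>0$ is as small as we wish. If $\C$ is transduced from a class of bounded expansion, we take $\nu(m)=\Oh(m)$. We may assume that $G$ is nonempty and that $V(G)$ is a solution.

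\emph{An approximate solution.} Starting from $V(G)$, apply improving exchanges until a $b$-locally optimal solution $U$ is reached. This takes polynomial time. Apply Lemma~\ref{lem:local} with $U$ as the locally optimal solution, taking types over a minimum solution. It shows that $\ds_\ph(G)\le k$ implies $|U|\le b\,\nu(k)$. If $U$ is larger, we report that $\ds_\ph(G)>k$.

\emph{Dominators.} Let $n$ and $\Gamma$ be given by Lemma~\ref{lem:rule}. By Ramsey's theorem there is a constant $N$ such that any $N$ vertices contain a $\Gamma$-indiscernible sequence of length $2n+1$. Start with $A=V(G)$. As long as $N$ vertices of $A$ have the same $\Gamma$-type over $U$ in $(G,U,A)$, find such a sequence among them and delete its middle vertex from $A$. Each step evaluates fixed formulas, so it takes polynomial time. By Lemma~\ref{lem:rule}, $A$ always contains a minimum solution. At the end, $|A|<N\nu(|U|)$.

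\emph{Dominatees.} Let $T$ contain one vertex of each $\{\ph\}$-type over $A$, so that $|T|\le\nu(|A|)$. A subset of $A$ is a solution exactly when it contains witnesses for all vertices of $T$. Apply Lemma~\ref{lem:closure} to $\ph$ and $W_0=A\cup T$. Output $G'=G[W_q]$ with the additional colors $A,T,W_0,\dots,W_q$, and let
\[
\ph'(v,\bar x)=\bigwedge_{i=1}^{p}A(x_i)\ \wedge\ \bigl(T(v)\to\ph^*(v,\bar x)\bigr).
\]
A set $X$ is a solution for $\ph'$ in $G'$ exactly when $X\cap A$ is a solution for $\ph$ in $G$. Hence $\ds_{\ph'}(G')=\ds_\ph(G)$. The bound on $|W_q|$ arises from $k$ by a constant number of applications of $\nu$. It is therefore $\Oh(k^{1+\eps})$ for small enough $\eps'$, and $\Oh(k)$ when $\nu$ is linear.

If $p=1$, we may instead take disjoint copies of $A$ and $T$, and join $x\in A$ to $v\in T$ when $\ph(v,x)$ holds. Add a vertex adjacent to all of $A$, with a pendant neighbor. Some minimum dominating set of this graph consists of the added vertex and a subset of $A$, because a vertex of $T$ can be replaced by one of its neighbors. So its domination number is $\ds_\ph(G)+1$.
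\end{proof}

\subsection{Formulas without long semi-ladders}

\begin{proof}[Proof of Proposition~\ref{prop:ladder}]
It suffices to prove Lemma~\ref{lem:rule} under the new assumption. Construct $\M$ as in Section~\ref{sec:irrelevant}. By (ii), some vertex $v$ has no witness in $(X\setminus\{a_0\})\cup\{a_1\}$. So $a_0$ is a witness for $v$ and $a_1$ is not. By Lemma~\ref{lem:shift}, $v$ $\Theta$-disturbs $a$. Use Claim~\ref{cl:add} to add a coordinate $(v_i)$ with $v=v_j$.

No vertex of $X$ is a witness for all the $v_i$: the vertex $a_0$ fails for $v_{j-1}$, and the others fail for $v_j$. So each vertex of $X$ that is a witness for some $v_i$ $\Theta$-disturbs $(v_i)$. By Lemma~\ref{lem:few} and (i), there are only finitely many such vertices. One of them is thus a witness for infinitely many $v_i$, but not for some $v_\ell$. By symmetry, assume that infinitely many of these indices $i$ are below $\ell$. By indiscernibility, for every $m$ some vertex is a witness for $v_1,\dots,v_{m-1}$ and not for $v_m$. So there are arbitrarily long semi-ladders in $\M$, and hence in colored graphs from $\C$, a contradiction.
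\end{proof}

\section{Hardness on classes that transduce books}\label{sec:hard}

\textsc{Set Cover} parameterized by the size of the universe has no polynomial compression unless \collapse~\cite{DLS}. This remains true for compressions with polynomial advice, because the argument of Fortnow and Santhanam~\cite{FS} can add this advice to its own. We first reduce \textsc{Set Cover} to a fixed domination problem on colored books.

\begin{lemma}\label{lem:setcover}
There are a formula $\ph_0(v,x)$ and a polynomial-time algorithm that, given sets $F_1,\dots,F_f\subseteq[m]$ and an integer $h\in[m]$, outputs a colored book $B$ and an integer $k=\Oh(m^3)$ such that $\ds_{\ph_0}(B)\le k$ if and only if at most $h$ of the sets cover $[m]$.
\end{lemma}
\begin{proof}
Take $B_t$ with $t=\max(2hm,f+m)$. We use the first $2hm$ columns, divided into $h$ blocks of $2m$ consecutive columns. For $j\in[f]$, the cells of page $j$ in these columns are \emph{option} cells. For $e\in[m]$, the cells of page $f+e$ in these columns form the \emph{wire} of $e$. In the $(2e-1)$st column of each block, \emph{mark} the cell on the wire of $e$, and mark the option cells on the pages $j$ with $e\in F_j$.

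Colors record these roles, the hubs, the ends of the blocks, and the column index modulo $3$. So the successor of a cell on its page is definable, and so is lying in the same column. The formula $\ph_0$ specifies the witnesses for $v$ as follows.
\begin{enumerate}[(1)]
\item If $v$ is the hub of a used column, they are the option cells of that column.
\item If $v$ is an option cell that is not at the end of a block, they are the successor of $v$ and the other option cells in the column of $v$.
\item If $v$ is a cell of a wire other than the last one, they are $v$, its successor and, if $v$ is marked, the marked option cells in the column of $v$.
\item For any other $v$, every vertex is a witness.
\end{enumerate}
Let $k=2hm+m(hm-1)$.

Suppose that $X$ is a solution of size at most $k$. By (1), it has an option cell in each used column. The cells of a wire in columns $2,4,\dots,2hm-2$ are unmarked and have disjoint sets of witnesses. So $X$ has at least $hm-1$ cells on each wire. By the choice of $k$, all these bounds are tight. By (2), the option cells selected in one block lie on one page, so each block selects one set $F_j$.

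The $hm$ cells of the wire of $e$ in odd columns have disjoint sets of witnesses on the wire. Hence one of them has a marked option cell of $X$ as its witness. This means that $e$ belongs to a selected set.

Conversely, take a cover by $h$ sets, with repetitions allowed. Assign one set to each block and select its option cells in that block. For each $e$, the cell of its wire in some odd column $i$ now has a witness. The remaining conditions on this wire ask for vertex covers of two paths, with $i-1$ and $2hm-1-i$ edges. Both numbers are even, so $hm-1$ cells suffice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
(a) Let $\psi$ define every book in colored graphs from $\C$. Apply Lemma~\ref{lem:closure} with $W_0=V(B_t)$. As $\C$ is hereditary, we get a colored graph $G_t$ from $\C$, with $t^{\Oh(1)}$ vertices, in which $\psi^*$ defines $B_t$ on the color $W_0$. Let $\ph(v,x)$ say that $x\in W_0$ and that, if $v\in W_0$, then $\ph_0(v,x)$ holds in this book. With the graphs $G_t$ as advice, Lemma~\ref{lem:setcover} reduces \textsc{Set Cover} to $\ph$-\DS{} on $\C$ with $k=\Oh(m^3)$. A polynomial compression for the latter problem would therefore imply \collapse.

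(b) Turn the instances of Lemma~\ref{lem:setcover} into instances of \DS{} as at the end of the proof of Theorem~\ref{thm:main}, with $A=T=V(B_t)$. The resulting graph is defined by a fixed formula in a coloring of $B_{2t+2}$. Columns $2i-1$ and $2i$, with their hubs, supply the two copies of column $i$, and the last two hubs supply the two added vertices. So $\C$ transduces the class of these graphs, and on this class \DS{} has no polynomial compression unless \collapse.
\end{proof}

\section{Conclusions and Further Research}\label{sec:concl}

Assuming $\mathrm{NP}\not\subseteq\mathrm{coNP}/\mathrm{poly}$, on a hereditary class either all first-order domination problems have almost linear kernels, or one of them has no polynomial kernel. The dividing line is the transducibility of books, so it lies strictly below the line for fixed-parameter tractability. We mention three questions that remain.

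First, the constants in Lemmas~\ref{lem:local} and~\ref{lem:rule} come from compactness. We prove that an algorithm exists for each class and formula, but give no bound on its constants or on the degree of its running time. A finitary proof should give both.

Second, Corollary~\ref{cor:dichotomy} concerns all formulas at once. A particular problem may have small kernels on a class that transduces books, as Proposition~\ref{prop:ladder} shows. We do not classify individual pairs of a class and a formula.

Third, our problems have one universally quantified vertex. Does Theorem~\ref{thm:main} extend, at least with polynomial bounds, to conditions of the form $\forall\bar v\,\exists\bar x\in X^p\,\ph(\bar v,\bar x)$? Lemma~\ref{lem:local} fails there, already for \textsc{Vertex Cover} on complete bipartite graphs.

\appendix
\section{Omitted proofs}

\begin{proof}[Proof of Lemma~\ref{lem:types}]
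We may assume that $|W|\ge2$. Equalities between additional parameters can then select a formula from $\Delta$, so we may assume that $\Delta=\{\delta(y,\bar u)\}$. The linear bound for bounded expansion is proved in~\cite{PST}. It passes to transductions by rewriting $\delta$ as a formula about the sparse graph.

For the general bound we follow Duron, M\"ahlmann and Toru\'nczyk~\cite{DuMT}, who treat one parameter variable. The formula $\delta$ is NIP on colored graphs from $\C$. By the theorem of Eshel and Kaplan~\cite{EK}, there is a formula $\chi(\bar u,z_1,\dots,z_d)$ such that every vertex $y$ has a \emph{code} $\bar c\in W^d$, meaning that $\delta(y,\bar u)\leftrightarrow\chi(\bar u,\bar c)$ for all $\bar u$ from $W$. With $W$ as a color, being a code of $y$ is definable. Let $D$ contain one vertex outside $W$ from each type realized outside $W$. Different vertices of $D$ have no common code.

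We make a definable choice of codes, one entry at a time. Suppose that the first $i-1$ entries are chosen for each $y\in D$. Let $S(y)\subseteq W$ be the nonempty set of values of the $i$th entry that extend them to a code. By the sampling lemma~\cite[Lemma~10]{DEMMPT}, some $C_i\subseteq W$ meets $S(y)$ in exactly one vertex for an $\Omega(1/\log|W|)$ fraction of the vertices $y\in D$. Keep these vertices, add $C_i$ as a color, and take the unique vertex of $S(y)\cap C_i$ as the $i$th entry.

After $d$ steps, a set $D'$ with $|D'|=\Omega(|D|/\log^d|W|)$ remains. The graph joining each $y\in D'$ to the entries of its code is defined by a fixed formula, so it belongs to a fixed monadically dependent class. By~\cite[Theorem~2]{DMMPT}, it has $\Oh(|W|^{1+\eps/2})$ different neighborhoods in $W$. Each neighborhood comes from at most $d^d$ codes. Hence $|D|=\Oh(|W|^{1+\eps})$, and the vertices of $W$ add at most $|W|$ types.
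\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:closure}]
Write $\psi$ in prenex form with quantified variables $z_1,\dots,z_q$. Let $\psi_i(\bar y,z_1,\dots,z_i)$ be the part after the first $i$ quantifiers. Order $V(G)$ arbitrarily. To obtain $W_i$ from $W_{i-1}$, consider each tuple $\bar w$ from $W_{i-1}$, and add the first vertex $z$ satisfying $\psi_i(\bar w,z)$ and the first one satisfying $\neg\psi_i(\bar w,z)$, when they exist. Each added vertex is the first of its $\{\psi_i\}$-type over $W_{i-1}$, which gives (b). Let $\psi^*$ restrict each $z_i$ to $W_i$. By downward induction on $i$, the formula $\psi_i$ and its restricted version agree on tuples from $W_i$. This gives (a).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:examples}]
Transductions preserve bounded clique-width. The book $B_t$ has a $K_{t,t}$ minor and no $K_{4,4}$ subgraph, so books have unbounded clique-width; see~\cite{CE} for both facts about clique-width.

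Now let $\C$ exclude a topological minor. Then $\C$ is uniformly almost wide~\cite{NO}. That is, there is $s$ such that, for all $R$ and $m$, every large enough vertex set in a graph $G\in\C$ contains $m$ vertices at pairwise distance more than $R$ in $G-S$, for some set $S$ of size at most $s$.

Suppose that $\psi$ defines all books in colored graphs from $\C$. By Gaifman's locality theorem, there are constants $r,c\ge1$ with the following property. For every colored $G$ and every $S$ with $|S|\le s$, the vertices of $G-S$ can be given $c$ labels so that $\psi(x,y)$ depends only on the labels of $x$ and $y$ whenever they are \emph{far}, that is, at distance more than $r$ in $G-S$. We may also assume that the label of $y$ determines $\psi(x,y)$ for each $x\in S$.

Let $\ell=c+1$, and let $\psi$ define $B_t$ in $G$ for a large $t$. Apply wideness to the first column with $R=4\ell r$. By the pigeonhole principle, we find $\ell+1$ pages that avoid $S$, whose first cells are at pairwise distance more than $R$ in $G-S$, and whose first $\ell$ cells have the same sequence of labels. Below we consider only these pages.

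We show by induction on $i\le\ell$ that $u_{j,i}$ is within distance $(i-1)r$ of $u_{j,1}$ in $G-S$. Given this for $i<\ell$, the cell $u_{j,i+1}$ is far from $u_{j',i}$ for some $j'\ne j$. It is adjacent in $B_t$ to $u_{j,i}$ and not to $u_{j',i}$, and these two cells have the same label. So it is not far from $u_{j,i}$, which completes the induction.

Consequently, each of the hubs $h_1,\dots,h_\ell$ outside $S$ is far from the first $\ell$ cells of all pages but at most one. So on some page the first $\ell$ cells are far from all these hubs. Two of these cells have the same label, and hence the same neighbors among $h_1,\dots,h_\ell$ in $B_t$. This is a contradiction.
\end{proof}

\end{document}
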